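\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\coh}{{\rm coh}\mbox{-}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rk}\,}

\begin{document}
\title[Rotation types and stable tilting objects]{Rotation types and stable tilting objects on weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 16G20, 16S35, 14H60}
\keywords{group action, tilting object, exceptional sequence, braid group, weighted projective line}

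\begin{abstract}
For an arbitrary finite group of autoequivalences on the derived category of a weighted projective line, we determine when a stable tilting object exists. The answer depends only on the rotations induced on the exceptional tubes, and exactly three rotation types are allowed. We prove that all stable tilting objects arise from a single stable exceptional sequence by equivariant mutations and shifts. Together with the case of quivers, this answers both questions for all connected piecewise hereditary algebras over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a triangulated category with a tilting object. A tilting object is \emph{$G$-stable} if the action preserves its isoclass. Such an object turns the action into a weak action on a finite dimensional algebra, and the equivariant category is then studied through a crossed product; see \cite{CCR, DLS}.

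For a split abelian group, Chen, Chen and Ruan \cite{CCR} construct a bijection between the stable tilting objects for an action and those for its dual action. Their motivation is the work of Jasso \cite{Jas}, who classifies the $\tau^2$-stable tilting complexes on weighted projective lines in order to find $2$-representation-finite algebras. The bijection compares two classification problems, but it does not decide whether they have any solution. So two questions remain. Which actions admit a stable tilting object? How does one find all of them?

We answer both questions for every finite group on every weighted projective line. Let us explain the invariant that occurs.

Let $k$ be an algebraically closed field of any characteristic, and let $\X$ be a weighted projective line over $k$. Let $G$ be a finite group with a homomorphism to the group $\Aut_\vartriangle(\Db(\coh\X))$ of isoclasses of $k$-linear triangle autoequivalences. We do not require this homomorphism to come from a coherent action. The group $G$ permutes the tubes of torsion sheaves. The stabilizer of the tube at a point $x$ rotates its $p_x$ simple sheaves through a cyclic group, whose order is denoted by $q_x$. The list of those $q_x$ which are larger than one is the \emph{rotation type} of $G$. We put
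$$\chi_G=2-\sum_{x}\Big(1-\frac{1}{q_x}\Big).$$

The first main result is the following criterion; see Theorem \ref{thm:exist}.

\vskip 5pt
\noindent{\bf Theorem A}. \emph{The following statements are equivalent.
\begin{enumerate}
\item There is a $G$-stable tilting bundle on $\X$.
\item There is a $G$-stable tilting object in $\Db(\coh\X)$.
\item There is a $G$-stable silting object in $\Db(\coh\X)$.
\item There is a nonzero $G$-stable vector bundle $E$ with $\Ext^1(E,E)=0$.
\item We have $\chi_G>0$.
\item The rotation type of $G$ is empty, or $(n,n)$ for some $n\geq 2$, or $(2,2,2)$.
\end{enumerate}}
\vskip 5pt

In particular, the representation type of $\X$ is irrelevant. The criterion is not detected by the proper subgroups of $G$, and it does not follow from the existence of a tilting object in the equivariant category; see Examples \ref{exm:klein} and \ref{exm:both}.

A \emph{$G$-exceptional sequence} is an exceptional sequence whose terms are whole $G$-orbits of mutually orthogonal exceptional sheaves. Let $n_G$ be the rank of the $G$-invariant part of the Grothendieck group. The second main result combines Theorem \ref{thm:braid} and Corollary \ref{cor:class}.

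\vskip 5pt
\noindent{\bf Theorem B}. \emph{Assume that $\chi_G>0$. Then the following statements hold.
\begin{enumerate}
\item Complete $G$-exceptional sequences exist and have length $n_G$. The braid group on $n_G$ strands acts transitively on them.
\item The basic $G$-stable tilting objects are precisely the sums $\bigoplus_i E^i[m_i]$, where $(E^1,\dots,E^{n_G})$ runs through this orbit and the integers $m_i$ satisfy the following condition: for $i<j$, we have $m_j=m_i$ if the Euler form $\langle E^i,E^j\rangle$ is positive, and $m_j=m_i+1$ if it is negative.
\end{enumerate}}
\vskip 5pt

We mention the closest earlier work. For the group generated by $\tau^2$, existence is decided in \cite{Jas}, where the endomorphism algebras are also listed. For the trivial group, Theorem B(1) is due to Meltzer \cite{Mel95}. Versions over arbitrary fields are due to Ringel \cite{Rin94} for hereditary algebras, and to Kussin and Meltzer \cite{KM} for exceptional curves. Our proof of transitivity adapts the reduction method of these papers and of Crawley-Boevey \cite{CB} to blocks in the sense of \cite{KN}. The number $\chi_G$ is an analogue of the Euler characteristic of a noncommutative curve \cite{Kus}, with $q_x$ in the role of a ramification index. The existence proof removes orbits of simple sheaves by perpendicular calculus \cite{GL91}, and shows that stable rigid bundles descend and stable tilting bundles lift.

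The scope of these results is limited to dimension one. They cover all connected piecewise hereditary algebras (Corollary \ref{cor:ph}), but we obtain no criterion for a general triangulated category with a tilting object.

The paper is organized as follows. In Section 2, we introduce the rotation type. In Section 3, we study stable exceptional sequences and prove transitivity for module categories. Theorem A is proved in Section 4, and Theorem B in Section 5. Section 6 contains applications and examples.

\section{Finite groups of autoequivalences}

In this section, we recall some facts on weighted projective lines and define the rotation type. All categories and functors are $k$-linear.

\subsection{Weighted projective lines}
The following facts are found in \cite{GL87}. Put $\Hc=\coh\X$. This is a connected Hom-finite hereditary abelian category, which is not a length category. It satisfies Serre duality $D\Ext^1(E,F)\simeq\Hom(F,\tau E)$.

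Each indecomposable sheaf is a vector bundle or a torsion sheaf. If $E$ is a bundle and $S$ is torsion, then $\Hom(S,E)=0=\Ext^1(E,S)$. The torsion sheaves form mutually orthogonal tubes, indexed by the points $x\in\mathbb{P}^1$. The tube at $x$ has $p_x$ simple sheaves, which are cyclically permuted by $\tau$. For simple sheaves $S$ and $S'$, we have $\Ext^1(S,S')\neq0$ if and only if $S'\simeq\tau S$.

Denote by $\langle-,-\rangle$ the Euler form on $K_0(\Hc)$. The sum of the simple classes in a tube is a class $\delta$, which is independent of the tube. The subgroup of classes of rank zero is generated by the simple classes, and these equalities are the only relations. We normalize the degree such that $\deg\mathcal{O}=0$ and $\deg S=1/p_x$ for a simple sheaf $S$ at $x$. With $\chi_\X=2-\sum_x(1-1/p_x)$, we have
\begin{align}\label{equ:deg}
\deg\delta=1,\qquad \langle E,\delta\rangle=\rk E,\qquad \deg\tau E=\deg E-\chi_\X\,\rk E.
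\end{align}

Let $x_1,\dots,x_t$ be the points of weight $p_i=p_{x_i}\geq2$. Each line bundle is of the form $L=\mathcal{O}(\sum_il_i\vec{x}_i+l\vec{c})$, and $\deg L=\sum_il_i/p_i+l$. It maps nontrivially to exactly one simple sheaf at $x_i$. This sheaf is $\tau^{-l_i}S_i$, where $S_i$ is the one corresponding to $\mathcal{O}$.

We use the following description of the autoequivalence groups from \cite{LM}. We have $\Aut(\Hc)=\Pic(\X)\rtimes\Aut(\X)$, where $\Aut(\X)$ is the group of weight-preserving automorphisms of $\mathbb{P}^1$, acting on $\Hc$ so as to fix $\mathcal{O}$. If $\chi_\X\neq0$, then $\Aut_\vartriangle(\Db(\Hc))=\Aut(\Hc)\times\mathbb{Z}$. If $\chi_\X=0$, there is a homomorphism from $\Aut_\vartriangle(\Db(\Hc))$ to the braid group on three strands, whose kernel is contained in $\Aut(\Hc)$.

\begin{lem}\label{lem:finite}
Let $g$ be an element of finite order in $\Aut_\vartriangle(\Db(\Hc))$. Then $g$ preserves $\Hc$, the rank and the degree.
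\end{lem}

\begin{proof}
The first claim holds, since $\mathbb{Z}$ and the braid group are torsion-free. An autoequivalence of $\Hc$ preserves the rank, and permutes the tubes preserving their weights. It follows that $\deg gE=\deg E+\rk E\cdot\deg g\mathcal{O}$. Since $g$ has finite order, we infer that $\deg g\mathcal{O}=0$.
\end{proof}

\subsection{The rotation type}
From now on, $G$ is a finite group with a homomorphism to $\Aut_\vartriangle(\Db(\Hc))$. It acts on the set of isoclasses of sheaves, and this action commutes with $\tau$. Denote by $G_x$ the stabilizer of the tube at $x$. Then each element of $G_x$ acts on the simple sheaves at $x$ as a power of $\tau$.

\begin{defn}
Let $q_x$ be the order of the image of $G_x$ in $\mathbb{Z}/p_x$, and put $w_x=p_x/q_x$. The \emph{rotation type} and the number $\chi_G$ are defined from the $q_x$ as in the introduction. The pair $(\X,G)$ is \emph{minimal} provided that $w_x=1$ for all $x$. \hfill $\square$
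\end{defn}

The $G_x$-orbit of a simple sheaf $S$ at $x$ consists of the sheaves $\tau^{jw_x}S$. So there are $w_x$ orbits, which are cyclically permuted by $\tau$. From the description of $K_0(\Hc)$, we obtain
\begin{align}\label{equ:nG}
n_G={\rm rank}\; K_0(\Hc)^G=2+\sum_{x\in\mathbb{P}^1/G}(w_x-1).
\end{align}

\subsection{Removing simple sheaves}
For a set $\Sigma$ of objects, we denote by $\Sigma^\perp$ the full subcategory of those $E$ with $\Hom(S,E)=0=\Ext^1(S,E)$ for all $S\in\Sigma$. The category ${^\perp\Sigma}$ is defined dually. Both are exact abelian subcategories, closed under extensions.

Let $\Sigma$ be a set of simple sheaves which does not contain all the simple sheaves of any tube. By \cite[Section 9]{GL91}, the category $\Sigma^\perp$ is equivalent to the quotient of $\Hc$ by the Serre subcategory generated by $\Sigma$. Moreover, it is equivalent to $\coh\X_\Sigma$, where the weight of $\X_\Sigma$ at $x$ is the number of simple sheaves at $x$ outside $\Sigma$. The inclusion $\Sigma^\perp\subseteq\Hc$ preserves the rank.

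\begin{lem}\label{lem:remove}
If $\Sigma$ is preserved by $G$, then $G$ acts on $\coh\X_\Sigma$ with the same numbers $q_x$.
\end{lem}

\begin{proof}
The group $G$ preserves $\Sigma^\perp$. The simple objects of the quotient category at $x$ correspond $G_x$-equivariantly to the simple sheaves at $x$ outside $\Sigma$. These form a nonempty set, on which the rotation group of order $q_x$ acts freely.
\end{proof}

\section{Stable exceptional sequences}

In this section, we study exceptional sequences formed by $G$-orbits. By a \emph{module category}, we mean a category equivalent to ${\rm mod}\mbox{-}\Lambda$ for a finite dimensional hereditary algebra $\Lambda$. Throughout, $\A$ is a module category or the category of coherent sheaves on a weighted projective line, and a homomorphism $G\rightarrow\Aut(\A)$ is given.

\subsection{Blocks and mutations}
An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$, and is \emph{exceptional} if in addition ${\rm End}(E)=k$. We write $\Hom^\bullet(E,F)$ for $\bigoplus_i\Hom(E,F[i])$. Two objects are \emph{orthogonal} if $\Hom^\bullet$ vanishes between them in both directions. We need two known results.

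\begin{enumerate}
\item[(E1)] If $E$ and $F$ are indecomposable with $\Ext^1(F,E)=0$, then each nonzero morphism $E\rightarrow F$ is a monomorphism or an epimorphism. Consequently, the indecomposable summands of a rigid object are exceptional, and the nonzero non-isomorphisms between them form no oriented cycle; see \cite{HR, Mel04}.
\item[(E2)] If $E$ is an exceptional object in a module category, or an exceptional bundle on a weighted projective line, then $E^\perp$ and ${^\perp E}$ are module categories. The first case is in \cite{GL91}. The second is due to H\"ubner and Lenzing; see \cite{Mel04}.
\end{enumerate}

By iteration, (E2) also holds for an exceptional sequence of modules or of bundles. The derived categories of these perpendicular categories are the corresponding perpendicular subcategories of $\Db(\A)$.

\begin{defn}
A \emph{block} is the direct sum of a $G$-orbit of mutually orthogonal exceptional objects in $\A$, called its \emph{members}. A \emph{$G$-exceptional sequence} is a sequence $(E^1,\dots,E^n)$ of blocks with $\Hom^\bullet(E^j,E^i)=0$ for $j>i$. It is \emph{complete} provided that it generates $\Db(\A)$ as a thick subcategory. \hfill $\square$
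\end{defn}

The members of a complete sequence form a basis of $K_0(\A)$ which is permuted by $G$. So its length is the rank of $K_0(\A)^G$.

Let $(A,B)$ be a $G$-exceptional pair. For a member $B_j$ of $B$, take the cone of the evaluation morphism
$$\bigoplus_i\Hom^\bullet(A_i,B_j)\otimes A_i\longrightarrow B_j,$$
where $A_i$ runs through the members of $A$. These cones are exceptional, mutually orthogonal and transitively permuted by $G$. After a common shift they lie in $\A$, and form a block $L_AB$. Replacing two adjacent terms $(A,B)$ by $(L_AB,A)$ defines the usual action of the braid group on $G$-exceptional sequences; see \cite{Bon, KN}. If $A$ and $B$ are orthogonal, they are just transposed.

We also recall the following fact from \cite{Bon}. If the last term $E$ of a complete sequence is moved to the front by left mutations, it becomes $\tau E$ up to a shift, where $\tau[1]$ is the Serre functor of $\Db(\A)$.

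\begin{lem}\label{lem:order}
The following statements hold.
\begin{enumerate}
\item Each basic $G$-stable silting object in $\Db(\A)$ is of the form $\bigoplus_iE^i[m_i]$ for a complete $G$-exceptional sequence $(E^1,\dots,E^n)$.
\item If $\A$ is a module category, the orbits of simple objects can be ordered to a complete $G$-exceptional sequence. Any two such orderings lie in the same braid group orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a $G$-invariant relation without oriented cycles on a finite $G$-set. A loop or a cycle among the orbits would lift to an infinite path. So no two elements of one orbit are related, and the orbits can be totally ordered compatibly with the relation. We apply this to the relation $\Hom^\bullet(M,M')\neq0$ on non-isomorphic objects.

In (1), the indecomposable summands are of the form $M[m]$ with $M\in\A$. For two summands $M[m]$ and $M'[m']$ with $m>m'$, the silting condition gives $\Hom^\bullet(M,M')=0$. For a fixed $m$, the sum of the objects $M$ is rigid. By (E1), the relation has no cycle.

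In (2), the relation has no cycle, since the quiver of $\Lambda$ is acyclic. Two compatible orderings differ by transpositions of adjacent orthogonal blocks.
\end{proof}

\begin{lem}\label{lem:homext}
Let $(E^1,\dots,E^n)$ be a $G$-exceptional sequence with $\Hom(E^i,E^j)\neq0$ for some $i<j$. Then either $\Ext^1(E^i,E^l)=0$ for all $i\leq l\leq j$, or $\Ext^1(E^l,E^j)=0$ for all $i\leq l\leq j$. In particular, $\Ext^1(E^i,E^j)=0$.
\end{lem}

\begin{proof}
Take a nonzero morphism $M\rightarrow N$ from a member of $E^i$ to a member of $E^j$, and apply (E1). If it is a monomorphism, then $\Ext^1(M,E^l)$ is a quotient of $\Ext^1(N,E^l)=0$. If it is an epimorphism, then $\Ext^1(E^l,N)$ is a quotient of $\Ext^1(E^l,M)=0$. We are done, since $G$ is transitive on the members of each block.
\end{proof}

\subsection{Sequences of length two}
Let $Q$ be a finite connected acyclic quiver with at least one arrow. A component of the Auslander--Reiten quiver of $\Db({\rm mod}\mbox{-}kQ)$ is \emph{transjective} if it has only finitely many $\tau$-orbits. By \cite{Hap88}, these components are the shifts of the component containing the projective modules. The shifts coincide if $Q$ is Dynkin, and are pairwise distinct otherwise.

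\begin{lem}\label{lem:two}
Any two complete $G$-exceptional pairs $(A,B)$ and $(A',B')$ in $\A$ lie in the same braid group orbit.
\end{lem}

\begin{proof}
If one of the pairs is orthogonal, then $\A$ is semisimple and the claim is clear. Assume that this is not the case. By Lemma \ref{lem:homext}, the space $\Hom^\bullet(A,B)$ is concentrated in one degree $d$. Then $A\oplus B[d]$ is a tilting object. Its endomorphism algebra is the path algebra of a bipartite quiver, which has no isolated vertex by transitivity. Hence the transjective components of $\Db(\A)$ consist of the objects $\tau^aM[m]$, where $M$ is a member of $A$ or $B$.

The same argument shows that the members of $A'$ lie in transjective components. Since $G$ commutes with $\tau$ and the shift, $A'$ is a shift of $\tau^aA$ or $\tau^aB$ for some $a$. Up to shifts, the braid generator sends $(A,B)$ to $(\tau B,A)$, and then to $(\tau A,\tau B)$. So the orbit of $(A,B)$ contains a pair with first term $A'$. Its second term generates ${^\perp A'}$, and thus equals $B'$.
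\end{proof}

\subsection{A reduction lemma}
The following lemma will be applied to the length of modules and to the rank of sheaves.

\begin{lem}\label{lem:reduce}
Let $\mathfrak{O}$ be a braid group orbit of complete $G$-exceptional sequences of length $n\geq3$, and let $\lambda\colon K_0(\A)\rightarrow\mathbb{Z}$ be a homomorphism. For each block $E$ occurring in $\mathfrak{O}$, assume the following conditions.
\begin{enumerate}
\item The function $\lambda$ is positive on the members of $E$.
\item Both $E^\perp$ and ${^\perp E}$ are module categories, in each of which the braid group acts transitively on the complete $G$-exceptional sequences.
\end{enumerate}
Then $\A$ is a length category, and $\mathfrak{O}$ contains a sequence whose members are the simple objects of $\A$.
\end{lem}

\begin{proof}
Take $(E^1,\dots,E^n)\in\mathfrak{O}$ such that $\sum_i\lambda(E^i)$ is minimal. The first $n-1$ terms form a complete sequence in $\mathcal{W}=(E^n)^\perp$. By (2) and Lemma \ref{lem:order}(2), they can be mutated into the orbits of simple objects of $\mathcal{W}$. By (1), the function $\lambda$ is positive on these simple objects.

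The members of $E^1,\dots,E^{n-1}$ form a basis of $K_0(\mathcal{W})$. So their number equals the number of simple objects, and each simple object is a composition factor of one of them. By minimality, all these members are simple in $\mathcal{W}$. Therefore, there are no nonzero morphisms between distinct blocks among the first $n-1$ terms. Dually, the same holds for the last $n-1$ terms.

Suppose that $\Hom(E^1,E^n)\neq0$. By Lemma \ref{lem:homext} and $n\geq3$, either $E^1$ is orthogonal to $E^2$, or $E^n$ is orthogonal to $E^{n-1}$. Transposing the orthogonal pair, we obtain another minimal sequence, in which $E^1$ and $E^n$ both lie among the last $n-1$ terms or both lie among the first $n-1$ terms. This contradicts the previous paragraph.

Thus there are no nonzero morphisms between distinct members of the sequence. By \cite{Rin76}, their extension closure is an exact abelian subcategory of $\A$ having these members as its simple objects. The complexes with cohomology in this subcategory form a thick subcategory of $\Db(\A)$. By completeness, the extension closure equals $\A$.
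\end{proof}

\begin{prop}\label{prop:mod}
Let $\A$ be a module category. Then the braid group acts transitively on the complete $G$-exceptional sequences in $\A$.
\end{prop}

\begin{proof}
We use induction on the length $n$ of these sequences. The case $n=1$ is trivial, and the case $n=2$ is Lemma \ref{lem:two}. If $n\geq3$, then (E2) and the induction hypothesis allow us to apply Lemma \ref{lem:reduce}, with $\lambda$ the composition length. So each orbit contains a sequence of simple blocks. Now apply Lemma \ref{lem:order}(2).
\end{proof}

\section{The existence of stable tilting objects}

In this section, we prove Theorem A. We treat quivers and minimal pairs first, and then reduce the general case to them.

\subsection{Quivers}

\begin{prop}\label{prop:quiver}
Let $Q$ be a finite connected acyclic quiver with at least one arrow, and let $G$ be a finite group with a homomorphism to $\Aut_\vartriangle(\Db({\rm mod}\mbox{-}kQ))$. Then each transjective component $\mathcal{C}$ contains the indecomposable summands of a $G$-stable tilting object with hereditary endomorphism algebra.
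\end{prop}

\begin{proof}
Each $g\in G$ sends $\mathcal{C}$ to some $\mathcal{C}[m]$. Since $g$ has finite order, it preserves $\mathcal{C}$. Take a finite $G$-stable set of vertices which meets every $\tau$-orbit of $\mathcal{C}$. Let $\mathcal{U}$ be its closure under successors in $\mathcal{C}$. Then $\mathcal{U}$ meets each $\tau$-orbit in a ray $\{\tau^{-a}U\;|\;a\geq0\}$. The initial vertices $U$ of these rays form a $G$-stable set.

Let $U\rightarrow Y$ be an arrow with $U$ initial. Then $Y\in\mathcal{U}$. There is an arrow $\tau^2Y\rightarrow\tau U$, and so $\tau^2Y\notin\mathcal{U}$. Hence $Y$ or $\tau Y$ is initial. This shows that the initial vertices form a section of $\mathcal{C}$. The sum of the objects on a section is a tilting object with hereditary endomorphism algebra; see \cite{Hap88}.
\end{proof}

\subsection{Minimal pairs}
If $(\X,G)$ is minimal, then $q_x=p_x$ for all $x$, and thus $\chi_G=\chi_\X$.

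\begin{lem}\label{lem:min}
Assume that $(\X,G)$ is minimal. Then the following statements hold.
\begin{enumerate}
\item For each $G$-stable sheaf $E$, we have $2\langle E,E\rangle=\chi_\X\,(\rk E)^2$.
\item Each weight $p_i$ divides the least common multiple of the other weights.
\item If $\chi_\X>0$, then there is a $G$-stable tilting bundle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $v=[E]-[\tau E]$ is $G$-invariant and has rank zero. By minimality, the $G$-average of a simple class at $x$ is $\delta/p_x$. Hence $v$ is a rational multiple of $\delta$. By (\ref{equ:deg}), we have $v=(\chi_\X\,\rk E)\,\delta$. Serre duality gives $\langle E,\tau E\rangle=-\langle E,E\rangle$. Therefore,
$$2\langle E,E\rangle=\langle E,v\rangle=\chi_\X\,(\rk E)^2.$$

(2) Take $g\in G_{x_i}$ inducing a rotation of order $p_i$, and write $g\mathcal{O}=\mathcal{O}(\sum_jl_j\vec{x}_j+l\vec{c})$. The sheaf $gS_i$ is the simple sheaf at $x_i$ receiving a nonzero morphism from $g\mathcal{O}$. So $gS_i\simeq\tau^{-l_i}S_i$, and $l_i$ is coprime to $p_i$. By Lemma \ref{lem:finite}, we have $\sum_jl_j/p_j+l=0$. The claim follows by comparing denominators.

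(3) In this case, $\Db(\Hc)$ is the derived category of an extended Dynkin quiver, and the indecomposable bundles form a transjective component; see \cite{GL87, LR}. Now apply Proposition \ref{prop:quiver}.
\end{proof}

\subsection{Descending and lifting}
Assume that $w_x\geq2$ for some $x$. Let $\Sigma=\{S^{(1)},\dots,S^{(m)}\}$ be the $G$-orbit of a simple sheaf at $x$, and let $S$ be its direct sum. No $\tau S^{(i)}$ belongs to $\Sigma$. So $S$ is a block. By Lemma \ref{lem:remove}, the group $G$ acts on $\Sigma^\perp=\coh\X_\Sigma$ with the same rotation type. The number $n_G$ drops by one.

\begin{lem}\label{lem:down}
If $\X$ has a nonzero $G$-stable rigid bundle, then so has $\X_\Sigma$.
\end{lem}

\begin{proof}
Let $E$ be such a bundle. Form the universal extension
$$0\longrightarrow E\longrightarrow E'\longrightarrow S'\longrightarrow0,\qquad S'=\bigoplus_i\Ext^1(S^{(i)},E)\otimes S^{(i)}.$$
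Then $E'$ lies in $\Sigma^\perp$. It is $G$-stable, since the construction is unique up to isomorphism. Its torsion part embeds in $S'$, and thus vanishes by $\Hom(S,E')=0$. So $E'$ is a nonzero bundle.

The space $\Ext^1(E,E')$ lies between $\Ext^1(E,E)=0$ and $\Ext^1(E,S')=0$ in an exact sequence, and so it vanishes. Since $\Ext^1(S',E')=0$, we conclude that $\Ext^1(E',E')=0$.
\end{proof}

\begin{lem}\label{lem:up}
If $\X_\Sigma$ has a $G$-stable tilting bundle, then so has $\X$.
\end{lem}

\begin{proof}
Let $T\in\Sigma^\perp$ be such a bundle. Then $T\oplus S$ generates $\Db(\Hc)$. We have $\Hom(T,S^{(i)})\neq0$ for each $i$. Otherwise, $S^{(i)}$ would be orthogonal to $T$ and to the other members of $S$, contradicting the connectedness of $\Hc$. Hence the minimal right ${\rm add}\,T$-approximation of the semisimple sheaf $S$ is an epimorphism. We obtain an exact sequence
$$0\longrightarrow K\longrightarrow T_0\longrightarrow S\longrightarrow0,$$
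where $K$ is a $G$-stable bundle.

The approximation property and $\Ext^1(T,T_0)=0$ give $\Ext^1(T,K)=0$. Thus $\Ext^1(T_0,T\oplus K)=0$, and its quotient $\Ext^1(K,T\oplus K)$ vanishes as well. So $T\oplus K$ is rigid. It generates $\Db(\Hc)$ by the exact sequence.
\end{proof}

\begin{thm}\label{thm:exist}
The six statements in Theorem A are equivalent.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial. Assume (3). By Lemma \ref{lem:order}(1), there is a complete $G$-exceptional sequence. One of its blocks has nonzero rank. This block is a $G$-stable rigid bundle, proving (4).

Removing orbits of simple sheaves as above, we reach after $n_G-2$ steps a minimal pair $(\X',G)$. The weights of $\X'$ are the numbers $q_x$, and so $\chi_{\X'}=\chi_G$.

Assume (4). By Lemma \ref{lem:down}, there is a nonzero $G$-stable rigid bundle $E$ on $\X'$. Then $\langle E,E\rangle=\dim{\rm End}(E)>0$, and Lemma \ref{lem:min}(1) gives (5). The implication $(5)\Rightarrow(1)$ follows from Lemmas \ref{lem:min}(3) and \ref{lem:up}.

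Finally, $\chi_{\X'}>0$ holds if and only if the weight type of $\X'$ is empty or one of
$$(a),\quad(a,b),\quad(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).$$
Among the nonempty types, only $(n,n)$ and $(2,2,2)$ satisfy the condition in Lemma \ref{lem:min}(2). This proves $(5)\Leftrightarrow(6)$.
\end{proof}

All the types in (6) occur: take $\X$ of that weight type, and let $G$ be the torsion subgroup of $\Pic(\X)$.

\begin{cor}
Assume that $\chi_G>0$. Then each $G$-stable rigid sheaf $E$ is a direct summand of a $G$-stable tilting sheaf.
\end{cor}

\begin{proof}
We use Bongartz's construction. Let $T$ be a $G$-stable tilting bundle. The degree-shift by $\vec{c}$ is central in $\Aut(\Hc)$. Replacing $T$ by $T(-a\vec{c})$ for $a\gg0$, we may assume that $\Ext^1(T,E)=0$. Take a minimal universal extension $0\rightarrow T\rightarrow B\rightarrow E_0\rightarrow0$ with $E_0\in{\rm add}\,E$ and $\Ext^1(E,B)=0$. Then $B$ is $G$-stable. The exact sequence gives successively $\Ext^1(B,E)=0$, $\Ext^1(T,B)=0$ and $\Ext^1(B,B)=0$. So $B\oplus E$ is tilting.
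\end{proof}

\section{The braid group action}

In this section, we prove Theorem B. We say that a $G$-stable set $\Sigma$ of simple sheaves is \emph{maximal} provided that it omits exactly one $G_x$-orbit at each point $x$. Equivalently, the pair $(\X_\Sigma,G)$ is defined and is minimal.

\begin{thm}\label{thm:braid}
Complete $G$-exceptional sequences in $\Hc$ exist if and only if $\chi_G>0$. In this case, they have length $n_G$ and form a single braid group orbit.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:exist} and Lemma \ref{lem:order}(1), since a complete sequence contains a block of bundles. The length is $n_G$ by (\ref{equ:nG}). Let $\mathfrak{O}$ be an orbit.

\vskip 3pt
\emph{Step 1. The orbit contains a sequence $(A,B,T^1,\dots,T^s)$, where $A$ and $B$ are bundles and the $T^j$ are the orbits in a maximal set $\Sigma$.}

Choose a sequence in $\mathfrak{O}$ with the largest possible number $s$ of torsion blocks. If a torsion block $T$ directly precedes a block $E$ of bundles, we replace $(T,E)$ by $(L_TE,T)$. The members of $L_TE$ have the same rank as those of $E$, and are thus bundles. So we may assume that the sequence is
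$$(E^1,\dots,E^r,T^1,\dots,T^s),$$
where the $E^i$ are bundles and the $T^j$ are torsion. We have $r\geq1$.

Let $\Sigma$ be the set of composition factors of the $T^j$. The functor $\Ext^1(-,E^i)$ is exact on torsion sheaves. Hence $\Sigma$ lies in $\mathcal{S}={^\perp\{E^1,\dots,E^r\}}$, in which $(T^1,\dots,T^s)$ is a complete sequence. It follows that $\mathcal{S}$ is the Serre subcategory generated by $\Sigma$. By (E2), it is a module category. In particular, $\Sigma$ does not contain all the simple sheaves of any tube. By Proposition \ref{prop:mod}, we may assume that the $T^j$ are the orbits in $\Sigma$.

Now $(E^1,\dots,E^r)$ is a complete sequence in $\Sigma^\perp=\coh\X_\Sigma$. By the choice of $s$, all blocks in its braid group orbit are bundles. Suppose that $r\geq3$. By (E2) and Proposition \ref{prop:mod}, Lemma \ref{lem:reduce} applies with $\lambda$ the rank. Then $\coh\X_\Sigma$ is a length category, which is absurd. So $r\leq2$. The formula (\ref{equ:nG}) for $\X_\Sigma$ shows that $r=2$ and that $\Sigma$ is maximal.

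\vskip 3pt
\emph{Step 2. For a fixed $\Sigma$, all sequences as in Step 1 lie in one orbit.}

This follows from Lemma \ref{lem:two} applied to $\Sigma^\perp$, and from Lemma \ref{lem:order}(2) applied to $\mathcal{S}$. We denote this orbit by $\mathfrak{O}(\Sigma)$.

\vskip 3pt
\emph{Step 3. The orbit $\mathfrak{O}(\Sigma)$ is independent of $\Sigma$.}

Fix a point $x$. Write $\Sigma=\Sigma'\sqcup\Sigma''$, where $\Sigma'$ consists of the sheaves supported on the orbit $Gx$. The two parts are orthogonal. So we may assume that $T^1,\dots,T^u$ are the orbits in $\Sigma'$. Then $(A,B,T^1,\dots,T^u)$ is a complete sequence in $\coh\X_{\Sigma''}$. This subcategory contains the tubes over $Gx$, and its Auslander--Reiten translation agrees with $\tau$ on their simple sheaves.

Moving the last term to the front $u$ times, we obtain $(\tau T^1,\dots,\tau T^u,A,B)$. We then move the torsion blocks back to the right as in Step 1, which changes only $A$ and $B$. This proves that
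$$\mathfrak{O}(\Sigma'\sqcup\Sigma'')=\mathfrak{O}(\tau\Sigma'\sqcup\Sigma'').$$
A maximal set is given by a choice of one omitted orbit for each $x\in\mathbb{P}^1/G$, and $\tau$ permutes the $w_x$ choices cyclically. So these moves connect all maximal sets. We are done.
\end{proof}

\begin{cor}\label{cor:class}
The basic $G$-stable tilting objects are as described in Theorem B(2). In particular, each of them has exactly $n_G$ orbits of indecomposable summands.
\end{cor}

\begin{proof}
By Lemma \ref{lem:order}(1), it remains to decide which sums $\bigoplus_iE^i[m_i]$ are tilting. Let $i<j$. By Lemma \ref{lem:homext}, at most one of $\Hom(E^i,E^j)$ and $\Ext^1(E^i,E^j)$ is nonzero, and the sign of $\langle E^i,E^j\rangle$ tells which. This space lies in degree zero of $\Hom^\bullet(E^i[m_i],E^j[m_j])$ if and only if $m_j-m_i$ equals $0$ or $1$, respectively.
\end{proof}

\section{Applications and examples}

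In this section, we apply the results to piecewise hereditary algebras and to tubular types, and give two examples.

\subsection{Applications}
By \cite{Hap01}, a connected piecewise hereditary algebra over $k$ is derived equivalent to a path algebra or to a weighted projective line.

\begin{cor}\label{cor:ph}
Let $A$ be a connected piecewise hereditary algebra, and let $G$ be a finite group with a homomorphism to $\Aut_\vartriangle(\Db({\rm mod}\mbox{-}A))$. A $G$-stable tilting complex exists, unless $A$ is derived equivalent to a weighted projective line with $\chi_G\leq0$. If one exists, then up to shifts of the blocks, the complete $G$-exceptional sequences form a single braid group orbit.
\end{cor}

\begin{proof}
For weighted projective lines, use Theorems \ref{thm:exist} and \ref{thm:braid}. The case $A$ Morita equivalent to $k$ is trivial. For the other path algebras, Proposition \ref{prop:quiver} provides a $G$-stable heart which is a module category, and Proposition \ref{prop:mod} applies.
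\end{proof}

\begin{cor}
Let $\X$ be of tubular type, that is, $\chi_\X=0$. Denote by $p$ the least common multiple of its weights.
\begin{enumerate}
\item A $G$-stable tilting complex exists if and only if $n_G\geq3$.
\item A $\tau^a$-stable tilting complex exists if and only if $\gcd(a,p)>1$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\chi_G>\chi_\X$ if and only if $q_x<p_x$ for some $x$. So (1) follows from Theorem \ref{thm:exist} and (\ref{equ:nG}). The translation $\tau$ has order $p$. For the group generated by $\tau^a$, we have $w_x=\gcd(a,p_x)$. This gives (2).
\end{proof}

For $a=2$, we recover the weight types $(2,2,2,2)$, $(4,4,2)$ and $(6,3,2)$ found in \cite{Jas}. The three actions studied in \cite[Section 8]{CCR} have the following invariants.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
weight type & generator of $G$ & rotation type & $n_G$\\ \hline
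$(4,4,2)$ & $\tau^2$ & $(2,2)$ & $5$\\ \hline
$(6,3,2)$ & $\tau^2$ & $(3,3)$ & $4$\\ \hline
$(6,3,2)$ & $\tau^3$ & $(2,2)$ & $6$\\ \hline
\end{tabular}
\end{center}

\subsection{Two examples}
We assume that the characteristic of $k$ is different from $2$.

\begin{exm}\label{exm:klein}
Let $\X$ have weight two at the points $0,\infty,1,-1$. Consider the automorphisms $a(z)=-z$ and $b(z)=1/z$, and the line bundles
$$L=\mathcal{O}(\vec{x}_0-\vec{x}_\infty),\qquad M=\mathcal{O}(\vec{x}_1-\vec{x}_{-1}).$$
Both line bundles have order two, and are fixed by $a$ and $b$. Hence $g=La$ and $h=Mb$ generate a Klein four-group $G$ in $\Pic(\X)\rtimes\Aut(\X)$.

The element $g$ rotates the tubes at $0$ and $\infty$, and interchanges those at $1$ and $-1$. The element $h$ does the opposite, and $gh$ fixes no exceptional tube. So the three subgroups of order two have rotation types $(2,2)$, $(2,2)$ and the empty type. However, $G$ has rotation type $(2,2,2,2)$. By Theorem \ref{thm:exist}, every proper subgroup of $G$ fixes a tilting bundle, while $G$ fixes no silting object. \hfill $\square$
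\end{exm}

\begin{exm}\label{exm:both}
Let $C$ be an elliptic curve with a point $e$ of order two. The involutions $\iota(z)=-z$ and $\iota'(z)=e-z$ commute. For each of them, the equivariant sheaves on $C$ form the category of coherent sheaves on a weighted projective line of type $(2,2,2,2)$.

Put $\Hc=(\coh C)^{\langle\iota\rangle}$. The dual action of the character group of $\langle\iota\rangle$ commutes with the action of $\iota'$ on $\Hc$. This gives an action of a Klein four-group $G$. By the duality theorem \cite{El, CCR}, which is compatible with $\iota'$, we have $\Hc^G\simeq(\coh C)^{\langle\iota'\rangle}$. So both $\Hc$ and $\Hc^G$ have tilting objects. The nontrivial character interchanges the two simple sheaves in each exceptional tube. Hence $\chi_G=0$, and there is no $G$-stable silting object. \hfill $\square$
\end{exm}

\end{document}
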